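\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cR}{{\cal R}}
\newcommand{\cK}{{\cal K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cu}{{\cup}}
\newcommand{\ca}{{\cap}}
\newcommand{\ch}[1]{\langle #1\rangle}

\begin{document}
\title{\Large\bf All Irreducible Reflection Matrices of RSOS and Hard Hexagon Models with Boundary Degrees of Freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we find all irreducible meromorphic solutions of the boundary Yang-Baxter equation for the critical RSOS($p$) model, allowing any finite number of boundary states at each height. Every solution is the unit matrix at one height, decorated by finitely many fused lines. The lines are labelled by chords of $p$-gons. The decorated solution is irreducible exactly when no chord crosses another chord or its mirror image. Solutions exist with any number of free parameters, and those with numerical entries have at most two. The same classification holds for the $D$ and $E$ models and for the hard hexagon model and its generalizations. In particular, the nondiagonal solution previously regarded as `fundamental' is itself decorated. For the elliptic RSOS model we prove that every irreducible solution is a composition factor of a decorated unit matrix.
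\end{abstract}

\section{Introduction}

A solvable lattice model or a factorized scattering theory stays integrable in the presence of a boundary when its reflection matrix $R$ obeys the boundary Yang-Baxter equation (BYBE) \cite{cher,skly,zam}. In terms of the bulk weights $W$ this reads
\begin{equation}
W(u-v)R(u)W(u+v)R(v)=R(v)W(u+v)R(u)W(u-v)\;.\label{bybe}
\end{equation}
In a face model the boundary carries a height. It may also carry internal states, as an impurity does, and the entries of $R$ are then matrices.

For face models, the BYBE has been solved directly when the entries are numbers. Diagonal solutions were found in \cite{BPO,AK}, and for all $A$-$D$-$E$ graphs in \cite{BPade}. Nondiagonal solutions of the restricted solid-on-solid (RSOS) model, with nonvanishing off-diagonal entries, were determined by Behrend and Pearce \cite{BPade} and by Ahn and You \cite{AY}, following \cite{AK}. Ahn and You also treated the hard hexagon model (HHM). They observed that some of its solutions are `decorated', that is, built from the unit matrix by attaching bulk weights, and they kept one further solution as fundamental. Decoration by fused weights was used in \cite{BP96,BP01} to construct families of solutions, some with matrix entries. To our knowledge it has remained open whether such constructions give everything.

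For vertex models, the corresponding problem is solved by highest weight methods. This was done for quantum affine $sl_2$ \cite{CP}, for rational reflection algebras \cite{MR}, and for the $q$-Onsager algebra when $q$ is not a root of unity \cite{IT}. RSOS models live at roots of unity and need a different framework \cite{FR}. Their extreme heights can carry arbitrarily many states of an irreducible solution, so these heights do not single out a highest weight vector.

In this paper we determine all irreducible solutions with finitely many boundary states. We make no ansatz, and we do not assume periodicity, invertibility, unitarity or the nonvanishing of any entry. The main step is a descent, which works because the largest eigenvalue of the height graph is less than $2$. The resulting list is the Theorem of Section 2. Its non-crossing condition is a cyclic version of the `strongly general position' of \cite{IT}. The use of polygon diagonals follows \cite{HL,Gl}, and Proposition 2 adapts an idea of \cite{KKKO} to a boundary. Section 3 extends the descent away from criticality, and Section 4 treats the HHM and the $D$ and $E$ models.

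\section{RSOS(p) Model}

The heights of the RSOS($p$) model, $p\ge4$, are the nodes $1,\dots,p-1$ of the graph $G=A_{p-1}$. We write $a\sim b$ for adjacent heights and put
\[
\gamma=\frac{\pi}{p}\;,\qquad [a]=\frac{\sin a\gamma}{\sin\gamma}\;,\qquad \psi_a=[a]\;.
\]
Until the Theorem is proved, we use only that $G$ is finite and that
\begin{equation}
\sum_{a\sim b}\psi_a=[2]\,\psi_b\;,\qquad \psi_b>0\;.\label{pf}
\end{equation}

The boundary states form a finite-dimensional complex space $M=\bigoplus_bM_b$ graded by height. All subspaces and maps below respect heights. Adding one step gives the space $MV$, with $(MV)_a=\bigoplus_{b\sim a}M_b$. Thus $MV^n$ is spanned by vectors $(m;a_0,\dots,a_n)$ of height $a_n$, where $m\in M_{a_0}$ and $a_0,\dots,a_n$ is a path. A map defined on $M$ acts on $MV^n$ through $m$, and we keep the same letter for it. The {\em size} of $M$ is $|M|=\sum_b\psi_b\dim M_b$, so that $|MV|=[2]\,|M|$.

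Define $\cu:M\to MV^2$ and $\ca:MV^2\to M$ by
\[
\cu(m;b)=\sum_{a\sim b}\Big(\frac{\psi_a}{\psi_b}\Big)^{1/2}(m;b,a,b)\;,\qquad
\ca(m;b,a,c)=\delta_{bc}\Big(\frac{\psi_a}{\psi_b}\Big)^{1/2}(m;b)\;.
\]
A subscript $j$ indicates that an operator involves steps $j$ and $j+1$, and we often omit $j=1$. One has $\ca\cu=[2]$ and $\ca_1\cu_2=\ca_2\cu_1=1$. Hence, for maps $h$ from $MV$ and $h'$ into $MV$,
\begin{equation}
h\,\cu=0\ \Rightarrow\ h=0\;,\qquad \ca\,h'=0\ \Rightarrow\ h'=0\;.\label{bend}
\end{equation}
The operators $E_j=\cu_j\ca_j$ generate the Temperley-Lieb algebra, and the bulk weights are
\[
W_j(u)=\sin(\gamma-u)+\sin u\;E_j\;.
\]
They satisfy the Yang-Baxter, unitarity and crossing relations
\begin{gather}
W_1(u)W_2(u+v)W_1(v)=W_2(v)W_1(u+v)W_2(u)\;,\label{ybe}\\
W(u)W(-u)=\rho(u)\equiv\sin(\gamma-u)\sin(\gamma+u)\;,\label{uni}\\
W_2(u)\cu_1=W_1(\gamma-u)\cu_2\;,\qquad \ca_1W_2(u)=\ca_2W_1(\gamma-u)\;.\label{cro}
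\end{gather}

A {\em solution} is a space $M$ with an operator $R(u)$ on $MV$, meromorphic in $u\in\C$, which satisfies (\ref{bybe}) on $MV^2$. Its blocks are maps $R^a_{bc}(u):M_c\to M_b$ with $b\sim a\sim c$. When all $\dim M_b\le1$, they are the functions $U_a,D_a,X^a_{bc}$ of \cite{AY}. The {\em trivial} solution $a$ has one state, at height $a$, and $R=1$.

A subspace $L\subset M$ is a {\em subsolution} if $R(u)$ preserves $LV$ for all $u$. A solution is {\em irreducible} if $R\not\equiv0$ and its only subsolutions are $0$ and $M$. An {\em intertwiner} is a constant map $h:M\to M'$ with $hR(u)=R'(u)h$. Two solutions are {\em equivalent} if they are related by an invertible intertwiner after $R$ is multiplied by a nonzero meromorphic function.

Solutions are modules over the algebra generated by the height projectors and the blocks of $R$. Therefore Schur's lemma and the Jordan-H\"older theorem apply. Every solution is block triangular, with diagonal blocks that are irreducible or zero. It is block diagonal if $R(u)$ is hermitian for real $u$.

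\medskip
Given a solution $M$, the {\em decorated} solution $M(\xi)$ is the space $MV$ with
\begin{equation}
R^{\xi}(u)=W(u-\xi)R(u)W(u+\xi)\;.\label{dec}
\end{equation}
This solves the BYBE as a consequence of (\ref{ybe}) \cite{skly,BP96}. Decoration carries subsolutions, quotients and intertwiners to subsolutions, quotients and intertwiners. We write $M(\xi_1,\dots,\xi_n)$ for repeated decoration, with $\xi_1$ applied first. Eqns.(\ref{bybe}) and (\ref{ybe}) say that
\begin{equation}
R(\xi):M(-\xi)\to M(\xi)\;,\qquad W(\xi-\eta):M(\xi,\eta)\to M(\eta,\xi)\label{int}
\end{equation}
are intertwiners. Using (\ref{cro}) and (\ref{uni}) twice each, we also find
\begin{equation}
\begin{aligned}
R^{\xi,\xi+\gamma}(u)\,\cu&=\rho(u+\xi)\rho(u-\xi-\gamma)\;\cu\,R(u)\;,\\
\ca\,R^{\xi,\xi-\gamma}(u)&=\rho(u-\xi)\rho(u+\xi-\gamma)\;R(u)\,\ca\;.
\end{aligned}\label{dual}
\end{equation}
After dividing (\ref{dec}) by $\sin(u-\xi)\sin(u+\xi)$ we may let $\xi\to\pm i\infty$. This gives $R^{\pm i\infty}=g^{\mp1}Rg^{\pm1}$, where $g^{\pm1}=E-e^{\pm i\gamma}$. Eqn.(\ref{dual}) then holds with nonzero constant factors.

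\medskip\noindent
{\bf Proposition 1.} {\em Every irreducible solution $M$ is equivalent to a composition factor of some $a(\xi_1,\dots,\xi_n)$ with $\xi_i\in\C$.}

\medskip
We use induction on $|M|$, which takes finitely many values below any bound. During the induction we allow $\xi_i=\pm i\infty$.

Suppose first that $M(\xi)$ has a proper nonzero subsolution $L$ for some $\xi\in\C\cup\{\pm i\infty\}$. Choose a minimal nonzero subsolution $N$ of $L$ and a minimal nonzero quotient $Q$ of $M(\xi)/L$. Then
\[
|N|+|Q|\le[2]\,|M|<2|M|\;,
\]
so one of $N,Q$ is smaller than $M$. The maps $N(\xi-\gamma)\to M$ and $M\to Q(\xi+\gamma)$ induced by $\ca$ and $\cu$ are nonzero by (\ref{bend}). By (\ref{dual}), $M$ is then equivalent both to a quotient of $N(\xi-\gamma)$ and to a subsolution of $Q(\xi+\gamma)$. In particular, the reflection matrices of $N$ and $Q$ are not identically zero. The induction hypothesis for the smaller of the two gives the claim.

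Suppose next that every $M(\xi)$ is irreducible. The conditions $R^\xi(u)Z=ZR^{-\xi}(u)$, for all $u$, form a linear system for $Z$. Its coefficients are Laurent polynomials in $z=e^{2i\xi}$. For generic $\xi$ it has the nonzero solution $R(\xi)$. It therefore has a solution $Z(z)$ whose entries are polynomials with no common zero. By Schur's lemma $R(\xi)$ is a scalar multiple of $Z(z)$.

Each value $Z(z)$, $z\in\C$, is a nonzero intertwiner between irreducible solutions, with $z=0$ corresponding to $\xi=i\infty$. So is the top coefficient of $Z$, which corresponds to $\xi=-i\infty$. All of these are invertible. Thus $\det Z(z)$ has no zeros and has degree $\dim(MV)\deg Z$, which forces $Z$ to be constant. At $\xi=0$ it intertwines the irreducible $M(0)$ with itself, so it is a scalar. Every subspace of $M$ is now a subsolution, and $M$ is equivalent to a trivial solution.

It remains to remove infinite parameters. When exactly one of $\xi,\eta$ is infinite, the second map in (\ref{int}) becomes the invertible $g^{\pm1}$. We may thus apply the infinite decorations first. They turn $R=1$ into $R=1$, which is a direct sum of trivial solutions. This proves Proposition 1.

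\medskip
Consider now unitarity and crossing symmetry at the boundary. We call a solution {\em standard} if $R(u)$ is a Laurent polynomial in $e^{2iu}$ and
\begin{gather}
R(u)R(-u)=\varphi(u)\;,\label{bu}\\
W(2u-\gamma)R(u)\,\cu=\sin2u\;R(\gamma-u)\,\cu\;,\label{bc}
\end{gather}
with a scalar function $\varphi\not\equiv0$. Put $t(u)=\ca R(u)\cu$, an operator on $M$. By (\ref{bend}), eqn.(\ref{bc}) is equivalent to each of
\begin{gather}
\sin(2\gamma-2u)R(u)+\sin(2u-\gamma)\,t(u)=\sin2u\;R(\gamma-u)\;,\nonumber\\
\ca\,R(u)W(2u-\gamma)=\sin2u\;\ca\,R(\gamma-u)\;.\label{bc2}
\end{gather}
With $S=R-t/[2]$, the first of these says that $t(u)=t(\gamma-u)$ and $\sin(2\gamma-2u)S(u)=\sin2u\,S(\gamma-u)$. In particular $S$ vanishes wherever $\sin2u$ does. Hence (\ref{bc}) is equivalent to
\begin{equation}
R(u)=\frac{t}{[2]}+\sin2u\;\Sigma\;,\qquad \ca\Sigma\cu=0\;,\label{form}
\end{equation}
where $t$ and $\Sigma$ are polynomials in $w=\cos(2u-\gamma)$.

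Trivial solutions are standard, and so are subsolutions and quotients of standard solutions. Decoration preserves (\ref{bc}), since (\ref{cro}) and (\ref{ybe}) give
\begin{align*}
W_2(2u-\gamma)R^\xi(u)\cu_2
&=W_2(2u-\gamma)W_1(u-\xi)W_2(\gamma-u-\xi)R(u)\cu_1\\
&=W_1(\gamma-u-\xi)W_2(u-\xi)W_1(2u-\gamma)R(u)\cu_1\\
&=\sin2u\;W_1(\gamma-u-\xi)R(\gamma-u)W_2(u-\xi)\cu_1\\
&=\sin2u\;R^\xi(\gamma-u)\cu_2\;.
\end{align*}
It multiplies $\varphi$ by
\begin{equation}
\rho(u+\xi)\rho(u-\xi)=s_{\xi+\gamma}\,s_{\xi-\gamma}\;,\qquad s_y(u)\equiv\sin(y+u)\sin(y-u)\;.\label{sfac}
\end{equation}
By Proposition 1, every irreducible solution is therefore equivalent to a standard one.

Call $\xi$ {\em special} if $\sin2\xi=0$. At such a point $M(-\xi)=M(\xi)$, and $R(\xi)=t/[2]$ acts on $M$ alone. By (\ref{int}) it commutes with $R^\xi(u)$, hence with $R(u)$. So for an irreducible standard solution, $R$ is a scalar at special points.

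\medskip\noindent
{\bf Proposition 2.} {\em Let $M$ be irreducible and standard, and let $\xi\in\C$.

(i) If $\varphi(\xi)\ne0$, then $M(\xi)$ is irreducible.

(ii) If $\xi$ is a simple zero of $\varphi$, or a special point at which $\varphi$ has a zero of order two, then $M(\xi)$ has at most two composition factors.}

\medskip
Let $L$ be a nonzero subsolution of $M(\xi)$. By (\ref{dual}) and (\ref{bend}), $\ca(LV)$ is a nonzero subsolution of $M$, so $E(LV)=\cu(M)$. Applying (\ref{bend}) to $h$ followed by the projection onto $MV/L$, we obtain for any operator $h$ on $MV$
\begin{equation}
hE(LV)\subset LV\ \Rightarrow\ {\rm im}\,h\subset L\;.\label{key}
\end{equation}
Write $F(u,y)=R^y(u)$. Since $W(\gamma)=\sin\gamma\,E$, eqns.(\ref{bc}) and (\ref{bc2}) give
\begin{align}
F(\gamma-y,y)&=\sin\gamma\,\sin(2\gamma-2y)\,R(y)E\;,\label{l1}\\
F(\gamma+y,y)&=\sin\gamma\,\sin(2\gamma+2y)\,ER(-y)\;.\label{l2}
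\end{align}
The operators $F(u,\xi)$ and $\partial_uF(u,\xi)$ preserve $LV$.

We claim that $R(\xi)E$ also preserves $LV$. This follows from (\ref{l1}) unless $u_0=\gamma-\xi$ is special. In that case $R(u_0)$ is a scalar, and by (\ref{uni}) so is $F(u_0,y)$ for every $y$. Differentiating (\ref{l1}) at $y=\xi$ then shows that $\partial_uF(u_0,\xi)$ equals $\pm2\sin\gamma\,R(\xi)E$ plus a scalar, and the claim follows again. By (\ref{key}), every nonzero subsolution of $M(\xi)$ contains ${\rm im}\,R(\xi)$. This proves (i). It also shows that the subsolutions ${\rm im}\,R(\pm\xi)\subset M(\pm\xi)$ are irreducible or zero.

Let $\xi$ be a simple zero of $\varphi$. Then $R(-\xi)R(\xi)=0$, and the derivative of (\ref{bu}) is
\[
R'(\xi)R(-\xi)-R(\xi)R'(-\xi)=\varphi'(\xi)\neq0\;.
\]
Together these give $\ker R(-\xi)={\rm im}\,R(\xi)$. Hence $M(\xi)/{\rm im}\,R(\xi)$ is isomorphic to ${\rm im}\,R(-\xi)$, and there are at most two composition factors.

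Finally, let $\xi$ be special and a zero of order two. The scalar $R(\xi)$ vanishes. By (\ref{int}) and (\ref{bu}), $H=R'(\xi)$ then intertwines $M(\xi)$ with itself, and $H^2=\lambda^2$ is a nonzero scalar. So $M(\xi)=L_+\oplus L_-$, where $L_\pm={\rm im}(H\pm\lambda)$ are the eigenspaces of $H$. Differentiate (\ref{l1}) and (\ref{l2}) at $y=\xi$ and subtract. As $F$ has period $\pi$ in $u$, this gives
\[
2\,\partial_uF(\gamma-\xi,\xi)=-\cos2\xi\,\sin\gamma\,\sin2\gamma\;(HE+EH)\;.
\]
If $L\subset L_\pm$, then $HE+EH$ acts on $LV$ as $(H\pm\lambda)E$, and (\ref{key}) gives $L=L_\pm$. Thus $L_\pm$ are irreducible or zero, which proves (ii).

\medskip
We next fuse the decorations. We use the following facts about the Jones-Wenzl projectors \cite{Wenzl,BP01}. For $k\le p-1$ there is a projector $P_k$, polynomial in $E_1,\dots,E_{k-1}$, onto the common kernel of these operators, with $P_kE_j=E_jP_k=0$ for $j<k$. One has $P_0=P_1=1$ and, for $1\le k\le p-2$,
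\begin{equation}
P_{k+1}=P_k-\frac{[k]}{[k+1]}P_kE_kP_k\;,\qquad \ca_kP_k\cu_k=\frac{[k+1]}{[k]}P_{k-1}\;.\label{jw}
\end{equation}

Let $M$ be standard and let $\beta=\alpha+r\gamma$ with $1\le r\le p$. Put $k=r-1$ and $y_j=\beta-j\gamma$. By (\ref{dual}), the image of $P_k$ is a subsolution of $M(y_1,\dots,y_k)$. We denote it by $M\ch{\alpha,\beta}$ and normalize its reflection matrix as
\begin{equation}
\frac{W_k(u-y_k)\cdots W_1(u-y_1)\,R(u)\,W_1(u+y_1)\cdots W_k(u+y_k)}
{\prod_{j=2}^{k}\sin(u+y_j)\sin(y_j+\gamma-u)}\;.\label{fus}
\end{equation}
For $r=1$ this is $M$, and for $r=2$ it is $M(\alpha+\gamma)$.

The solution (\ref{fus}) is standard. Indeed, at $u=-y_j$ with $j\ge2$, the factor $W_{j-1}(u+y_{j-1})W_j(u+y_j)$ equals $\sin^2\gamma\,E_{j-1}$. It commutes with the factors to its right and annihilates the image of $P_k$, so the numerator vanishes there. For generic $\alpha$ the points $-y_j$ are not special and give distinct values of $w$. By (\ref{form}), the polynomials $t$ and $\Sigma$ of the numerator are then divisible by $\prod_{j\ge2}(w-w(-y_j))$, which is a constant times the denominator. Divisibility extends to all $\alpha$ by continuity. By (\ref{sfac}), for $r\ge2$ the function $\varphi$ is multiplied by
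\begin{equation}
\prod_{j=1}^ks_{y_j+\gamma}s_{y_j-\gamma}\Big/\prod_{j=2}^ks_{y_j}s_{y_j+\gamma}=s_\alpha s_\beta\;.\label{phi}
\end{equation}

Now decorate once more, with parameter $\alpha$, and apply $\ca_k$. Its kernel is the image of $P_{k+1}$, and by (\ref{jw}) its image is that of $P_{k-1}$. For $2\le r\le p-1$ we get, up to scalar factors, the exact sequence
\begin{equation}
0\to M\ch{\alpha-\gamma,\beta}\to M\ch{\alpha,\beta}(\alpha)\to M\ch{\alpha+\gamma,\beta}\to0\;.\label{ex}
\end{equation}
It follows that $|M\ch{\alpha,\beta}|=[r]\,|M|$. Taking $r=p$ shows that $P_{p-1}=0$ on paths.

To keep track of composition factors, let $\cK$ be the free abelian group on the equivalence classes of irreducible solutions. The class of a standard solution in $\cK$ is the sum of its composition factors. Decoration by $\xi$ defines an operator $Y_\xi=Y_{\xi+\pi}$ on $\cK$, and
\begin{equation}
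Y_{-\xi}=Y_\xi\;,\qquad Y_\xi Y_\eta=Y_\eta Y_\xi\;.\label{comm}
\end{equation}
For generic parameters this holds because the maps (\ref{int}) are invertible. The trace of any product of blocks and height projectors is entire in $\xi,\eta$, so these traces agree for all parameters. Over $\C$ the traces determine the composition factors, and (\ref{comm}) follows.

Fix $\alpha_0$, and let $T_{ij}$ be the operator on $\cK$ given by $\ch{\alpha_0+i\gamma,\alpha_0+j\gamma}$. Abbreviate $Y_{\alpha_0+i\gamma}$ to $Y_i$. Then (\ref{ex}) gives the fusion hierarchy (cf.\ \cite{BR})
\[
T_{i-1,j}+T_{i+1,j}=Y_iT_{ij}\;,\qquad T_{jj}=0\;,\quad T_{j-1,j}=1\;,\quad T_{j-p,j}=0\;.
\]
So $T_{ij}$ is the tridiagonal determinant with diagonal $Y_{i+1},\dots,Y_{j-1}$ and off-diagonal entries $1$. By (\ref{comm}), all these operators commute, and $\ch{\alpha,\beta}$ and $\ch{-\beta,-\alpha}$ give the same operator.

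Define two-component vectors by $v_0=(1,0)$, $v_1=(0,1)$ and $v_{i-1}+v_{i+1}=Y_iv_i$. Then $\det(v_i,v_{i+1})=1$ and $T_{ij}=\det(v_i,v_j)$. From $T_{i,i+p}=0$ we get $v_{i+p}=-T_{i+1,i+p}\,v_i$. This relation and the Pl\"ucker identity give
\begin{align}
T_{j,i+p}&=T_{i+1,i+p}\,T_{ij}&&(i<j<i+p)\;,\label{flip}\\
T_{ik}T_{jl}&=T_{ij}T_{kl}+T_{il}T_{jk}&&(i<j<k<l<i+p)\;.\label{pto}
\end{align}

The operator $T_{i+1,i+p}$ sends a trivial solution to a sum of trivial solutions. To see this, put $R=1$ in (\ref{fus}), which is then a polynomial in $E_1,\dots,E_k$. Any Temperley-Lieb word can be reduced so that $E_k$ occurs at most once. By (\ref{jw}), the reflection matrix of $a\ch{\alpha,\beta}$ is thus a combination of $1$ and $P_r$. For $r=p-1$ it is a scalar.

\medskip
We can now give the general solution. The points $\alpha+\gamma\Z$ modulo $\pi$ are the vertices of a $p$-gon. A {\em chord} of length $r$ is a pair
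\[
c=(\alpha,\beta)\;,\qquad \beta=\alpha+r\gamma\;,\qquad \alpha\in\C/\pi\Z\;,\qquad r\in\Z\;,\quad 2\le r\le p/2\;.
\]
Its mirror image is $-c=(-\beta,-\alpha)$. Two chords {\em cross} if their endpoints are four distinct vertices of one $p$-gon and alternate around it. A family $c_1,\dots,c_d$, with repetitions allowed, is {\em admissible} if $c_i$ crosses neither $c_j$ nor $-c_j$ whenever $i\ne j$.

\medskip\noindent
{\bf Theorem.} {\em The solution
\begin{equation}
a\ch{c_1}\ch{c_2}\cdots\ch{c_d}\;,\qquad d\ge0\;,\label{main}
\end{equation}
obtained from $R=1$ at height $a$ by applying (\ref{fus}) $d$ times, is irreducible if and only if the family $c_1,\dots,c_d$ is admissible. Every irreducible solution of the BYBE is equivalent to (\ref{main}) for some height and some admissible family.}

\medskip
The class of (\ref{main}) in $\cK$ is unchanged if we reorder the chords or replace one by its mirror image. Suppose that the family is not admissible. Then (\ref{pto}) splits this class into two nonzero terms, so the solution is reducible. In each term, factors of length $1$ can be dropped. Factors longer than $p/2$ can be shortened by (\ref{flip}), with $T_{i+1,i+p}$ acting first on $a$. The class is thus a sum of classes of solutions of the form (\ref{main}), each of strictly smaller size.

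By Proposition 1, an irreducible $M$ occurs in some solution (\ref{main}) whose chords all have length $2$. Among all solutions (\ref{main}) in which $M$ occurs, take one of least size. By the previous paragraph its family is admissible. It remains to prove that admissible families give irreducible solutions, which we do by induction on $d$.

Let $c=(\alpha,\beta)$ be a shortest chord of the family, of length $r$, and let $I=\{\alpha+\gamma,\dots,\beta-\gamma\}$. The solution $N$ built from the other chords is irreducible by induction. By (\ref{phi}), the zeros of its function $\varphi_N$ are the endpoints of those chords and of their mirror images. None of them lies in $I$. Otherwise the chord in question, which does not cross $c$, would have both ends on the arc from $\alpha$ to $\beta$ and would be shorter than $c$.

The points $-\alpha$ and $-\beta$ are not both in $I$. If they were, we would have $j-i\equiv r$ modulo $p$ with $0<i,j<r$, which is impossible for $r\le p/2$. Replacing $c$ by $-c$ if necessary, we may assume that $-\beta\notin I$.

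We now build $c$ one step at a time. The solution $N\ch{\beta-2\gamma,\beta}=N(\beta-\gamma)$ is irreducible by Proposition 2(i). Suppose that $N\ch{y,\beta}$ is irreducible for some $y\in I$, $y\neq\beta-\gamma$. Its function $\varphi$ is $\varphi_Ns_ys_\beta$, and only the factor $s_y$ vanishes at $u=y$. This zero has order two if $y$ is special and is simple otherwise. By Proposition 2(ii), $N\ch{y,\beta}(y)$ has at most two composition factors. Both ends of (\ref{ex}) are nonzero, so $N\ch{y-\gamma,\beta}$ is irreducible. The step $y=\alpha+\gamma$ gives $N\ch{c}$, and the Theorem is proved.

\medskip
The $d$ parameters $\alpha_j$ of an irreducible solution $M$ cannot be gauged away. Applying the Theorem with the extra chord $(\xi-\gamma,\xi+\gamma)$ gives
\begin{equation}
M(\xi)\ \mbox{is reducible}\iff \xi\equiv\pm\alpha_j\ \mbox{or}\ \pm\beta_j \pmod\pi\ \mbox{for some } j\;.\label{ends}
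\end{equation}
So this set of endpoints depends only on the equivalence class of $M$.

The overall factor needed in scattering theory can be written for all solutions at once. Let ${\cal U}$ be the bulk prefactor, and take from \cite{AY} the functions $\cR_0$ and $\sigma$ obeying
\begin{gather*}
\cR_0(u)\cR_0(-u)=1\;,\qquad {\cal U}(2u)\sin(\gamma-2u)\,\cR_0(\tfrac\gamma2+u)=\cR_0(\tfrac\gamma2-u)\;,\\
\sigma(x,u)\sigma(x,-u)\cos(x+u)\cos(x-u)=1\;,\qquad\sigma(x,\gamma-u)=\sigma(x,u)\;.
\end{gather*}
Since $\varphi=\prod_js_{\alpha_j}s_{\beta_j}$, eqns.(\ref{bu}) and (\ref{bc}) show that
\[
\widetilde R(u)=\frac{2\,\cR_0(u)\prod_{j=1}^d\sigma(\frac\pi2-\alpha_j,u)\,\sigma(\frac\pi2-\beta_j,u)}
{\sin2u\;\sigma(0,u)\,\sigma(\frac\pi2,u)}\;R(u)
\]
satisfies $\widetilde R(u)\widetilde R(-u)=1$ and ${\cal U}(2u)W(2u)\widetilde R(\frac\gamma2+u)\cu=\widetilde R(\frac\gamma2-u)\cu$.

\medskip
Let us pick out the solutions with numerical entries, that is, with all $\dim M_b\le1$. Let $G_1=1$, let $G_2$ be the adjacency matrix, and put $G_{r+1}=G_2G_r-G_{r-1}$. By (\ref{ex}), the solution (\ref{main}) has
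\begin{equation}
\dim M_b=(G_{r_1}\cdots G_{r_d})_{ba}\;.\label{mult}
\end{equation}
The matrices $G_1,\dots,G_{p-1}$ have nonnegative integer entries and no zero column. They obey the usual fusion rules $G_rG_s=\sum_{n\in r\times s}G_n$, where
\[
r\times s=\{|r-s|+1,\ |r-s|+3,\ \dots,\ \min(r+s,2p-r-s)-1\}\;.
\]
If $2\le r,s\le p-2$, this set contains two elements $m\pm1$. Then $G_rG_s\ge G_2G_m$ entrywise, with $2\le m\le p-2$. For three labels in this range, using this twice gives $G_rG_sG_{s'}\ge G_2^2G_n\ge2G_n$ for some $2\le n\le p-2$. Numerical solutions therefore have $d\le2$ on every graph.

For $A_{p-1}$ we have $(G_a)_{b1}=\delta_{ab}$, so the height $a$ counts as one more label. The irreducible numerical solutions of RSOS($p$) are thus exactly the following.

\medskip\noindent
Class (0)~~~$d=0$: the trivial solutions.

\medskip\noindent
Class (1)~~~$d=1$, with any height $a$ and any chord. The boundary heights are $b\in a\times r$, and
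\[
R(u)=(-1)^{r-1}\big\{\sin(\beta+u)\sin(\alpha-u)+\sin r\gamma\,\sin2u\;P_r\big\}\;.
\]
Here the value on the image of $P_r$ follows from (\ref{fus}) by setting all $E_j=0$, and (\ref{form}) fixes the constant in front of $\sin 2u\,P_r$. These are the weights of \cite{BP01}.

\medskip\noindent
Class (2)~~~$d=2$, with $a=1$ or $p-1$ and any admissible pair of chords. The boundary heights are given by $b\in r_1\times r_2$ or $p-b\in r_1\times r_2$, respectively. For $a=1$ this is the construction of \cite{BP96} at criticality.

\medskip
The constructions of \cite{BP96,BP01} are therefore complete for irreducible numerical solutions, including those supported on only part of the heights. As an example, take the parameter-free solution of \cite{AK,AY} for $p\ge5$,
\begin{equation}
\begin{gathered}
U_a=\sin(2u+a\gamma)\;,\qquad D_a=\sin(2u-a\gamma)\;,\\
X^a_{a-1,a+1}X^a_{a+1,a-1}=\sin^2\gamma-\sin^2a\gamma\;.
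\end{gathered}\label{ak}
\end{equation}
Each parity of the boundary heights gives an irreducible solution. Its $2\times2$ blocks are never scalar, and their determinant is $\sin^22u-\sin^2\gamma$. By (\ref{int}) and Schur's lemma, $M(\xi)$ is reducible at $\xi=0,\frac\pi2,\frac\gamma2,\frac{\pi-\gamma}2$. These four points are distinct up to sign, so (\ref{ends}) forces $d=2$. The two ends of a chord differ by a multiple of $\gamma$. Up to mirror images, the chords must then have the endpoints
\begin{equation}
\{0,\tfrac{\pi-\gamma}2\},\ \{\tfrac\gamma2,\tfrac\pi2\}\quad(p\mbox{ odd})\;,\qquad
\{0,\tfrac\pi2\},\ \{\tfrac\gamma2,\tfrac{\pi\pm\gamma}2\}\quad(p\mbox{ even})\;.\label{akch}
\end{equation}
For even $p$, the sign distinguishes the two parities. Thus (\ref{ak}) is a twice decorated unit matrix.

\section{Elliptic RSOS Model}

The descent also works away from criticality. Let $\theta$ be the Jacobi function $\vartheta_1$ with nome $0<e^{i\pi\tau}<1$. The weights of \cite{ABF} act on the middle height of a path, with matrix elements
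\[
\begin{array}{ll}
\theta(\gamma-u)&\mbox{on }(a\mp1,a,a\pm1)\;,\\[2pt]
\theta(\gamma)\,\theta(a\gamma\pm u)/\theta(a\gamma)&\mbox{on }(a,a\pm1,a)\;,\\[2pt]
\theta(u)\sqrt{\theta(a\gamma-\gamma)\theta(a\gamma+\gamma)}/\theta(a\gamma)\quad&\mbox{from }(a,a\pm1,a)\mbox{ to }(a,a\mp1,a)\;.
\end{array}
\]
They satisfy (\ref{ybe})-(\ref{cro}), with $\sin$ replaced by $\theta$ and with $\psi_a=\theta(a\gamma)$ in $\cu$ and $\ca$ \cite{BPO,BPade}. We keep the size $|M|=\sum_b[b]\dim M_b$. The unit matrix is a solution at the heights $1$ and $p-1$, because $W$ is diagonal on paths starting there.

\medskip\noindent
{\bf Proposition 3.} {\em Every irreducible solution of the elliptic BYBE is equivalent to a composition factor of some $a(\xi_1,\dots,\xi_n)$ with $a=1$ or $p-1$.}

\medskip
The first case in the proof of Proposition 1 is unchanged. We may therefore assume that $M(\xi)$ is irreducible for all $\xi\in\C$. The leading Laurent coefficient $\widehat R(\xi)$ of $R$ at $\xi$ intertwines $M(-\xi)$ with $M(\xi)$, so it is invertible. It defines a holomorphic map from $\C$ to $PGL(MV)$.

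Let $\Theta_j$ multiply a path by $\exp(i\gamma a_j^2/2)$. The relation $\theta(u+\pi\tau)=-e^{-i\pi\tau-2iu}\theta(u)$, applied to the three weights, gives
\[
W(u+\pi\tau)=-e^{i\gamma-i\pi\tau-2iu}\;\Theta_0\Theta_2\Theta_1^{-1}W(u)\Theta_1^{-1}\;.
\]
With $\Theta=\Theta_1\Theta_0^{-1}$, it follows that
\begin{equation}
R^{\xi+\pi}(u)=R^\xi(u)\;,\qquad R^{\xi+\pi\tau}(u)=e^{-4i\xi-2i\pi\tau}\,\Theta R^\xi(u)\Theta^{-1}\;.\label{qp}
\end{equation}
By Schur's lemma, $\widehat R(\xi+\pi)\propto\widehat R(\xi)$ and $\widehat R(\xi+\pi\tau)\propto\Theta\widehat R(\xi)\Theta$. As $\Theta^{4p}=1$, the map to $PGL(MV)$ is doubly periodic. This group is an affine variety, so the map is constant by Liouville's theorem. At $\xi=0$ its value is the identity, again by Schur's lemma.

Thus $M$ is equivalent to $R=1$ on a single state, say of height $a$. By (\ref{qp}), both $1$ and $\Theta$ intertwine $M(-\pi\tau/2)$ with $M(\pi\tau/2)$, so $\Theta$ is a scalar on $MV$. If $1<a<p-1$, its two eigenvalues have ratio $e^{2ia\gamma}\ne1$. Hence $a=1$ or $p-1$, which proves Proposition 3.

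\section{Hard Hexagon and D-E Models}

Condition (\ref{pf}) holds for the Dynkin diagrams $D_n,E_6,E_7,E_8$, with $p$ the Coxeter number. It also holds for the folded models HHM($n$) of \cite{AY}, $n\geq2$. Their graph is the chain $0,1,\dots,n-1$ with a loop at $0$, and they have $p=2n+1$ and $\psi_a=[n-a]$. The Theorem therefore gives all irreducible solutions of these models. The multiplicities are again (\ref{mult}), and numerical solutions have at most two chords.

The answer is simplest for the HHM itself, where $n=2$ and $p=5$. Every chord of a pentagon has length $2$, so no fusion is needed. Up to equivalence, the irreducible solutions are exactly
\begin{equation}
R(u)=W_d(u-\xi_d)\cdots W_1(u-\xi_1)\,W_1(u+\xi_1)\cdots W_d(u+\xi_d)\;,
\end{equation}
acting on paths that start at a fixed height $a=0$ or $1$. The parameters are subject only to
\[
\xi_i+\xi_j\not\equiv\pm\frac\pi5\;,\qquad \xi_i-\xi_j\not\equiv\pm\frac\pi5\pmod\pi\qquad(i\ne j)\;.
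\]
Let $f_d$ be the Fibonacci numbers, with $f_{-1}=1$ and $f_0=0$. Then $(\dim M_0,\dim M_1)$ equals $(f_{d+1},f_d)$ for $a=0$ and $(f_d,f_{d-1})$ for $a=1$.

The nondiagonal numerical solutions in this list are those with $a=0$, $d=1$ and with $a=1$, $d=2$. The solution called fundamental in \cite{AY} is the folded form of (\ref{ak}), and the argument leading to (\ref{akch}) applies to it unchanged. It is the case
\[
a=1\;,\qquad d=2\;,\qquad \xi_1=\frac{\pi}{5}\;,\qquad\xi_2=\frac{3\pi}{10}\;.
\]

\section{Conclusion}

We have found all irreducible reflection matrices with finitely many boundary states for the critical $A$-$D$-$E$ and hard hexagon models. Each is specified by a height and an admissible family of chords, with one free parameter per chord. Trigonometric dependence on $u$, boundary unitarity and boundary crossing symmetry all follow from the BYBE, up to a scalar factor. No fundamental solution other than the unit matrix is needed.

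Some questions are not settled here. We have not classified the triangular extensions between irreducible solutions. Nor have we listed all equivalences among the solutions (\ref{main}), beyond showing that their set of endpoints is an invariant. For the elliptic model we proved the descent but not the description by chords. The unrestricted SOS model lies outside the argument, since its height graph has norm $2$.

It would be interesting to find which of these solutions describe boundary perturbations of the minimal conformal field theories, and how the chords change along the boundary flows.

\end{document}
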